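\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[A short proof of current quantization]{A short proof of current quantization\\ in a finite CW complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanzaro, Chernyak and Klein showed that the average current of a periodically driven random cycle in a finite CW complex is fractionally quantized in the low temperature, adiabatic limit. Their proof rests on two summation formulas, one over spanning trees and one over spanning co-trees. We give a short, self-contained proof in which a single elementary lemma on matrices replaces both. It also yields an exponential rate of convergence and a bound on the denominator which is attained.
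\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A quantity defined by a differential equation sometimes becomes an integer in a suitable limit, and the reason is often topological. A well-known instance is the charge pump of Thouless \cite{Thouless}. Chernyak, Klein and Sinitsyn \cite{CKS} proved a stochastic counterpart for a slowly driven random walk on a graph at low temperature. Catanzaro, Chernyak and Klein \cite{CCK} then replaced the graph by a CW complex and the walker by a cellular cycle, and found that torsion turns the integers into fractions. The purpose of this note is to derive their theorem from elementary linear algebra.

Let $X$ be a finite CW complex of dimension $d\ge1$, with set of $k$-cells $X_k$, real chain groups $C_k=\R^{X_k}$, and space of $(d-1)$-boundaries $B=\partial C_d$. Fix an integral $(d-1)$-cycle $z_0$. A \emph{periodic driving protocol} consists of a period $\tau>0$ and a $C^1$ loop of weights
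\[
\gamma=(E,W)\colon \R/\Z\to \R^{X_{d-1}}\times\R^{X_d}\,.
\]
It is \emph{good} if, for each $t$, at least one of the functions $E(t)\colon X_{d-1}\to\R$ and $W(t)\colon X_d\to\R$ is one-to-one. Weights act on chains as diagonal matrices. At inverse temperature $\beta>0$, the mean position $\rho(t)\in z_0+B$ of the random cycle obeys the \emph{dynamical equation}
\begin{equation}\label{eqn:dyn}
\dot\rho=-\tau H\rho\,,\qquad H=\partial e^{-\beta W}\partial^*e^{\beta E}\,.
\end{equation}
For large $\tau$ this has a unique $1$-periodic solution $\rho_\tau$ in $z_0+B$ (Theorem~\ref{bigthm:adiabatic}). As in \cite[\S7]{CCK}, the \emph{current density} and the \emph{average current} are
\begin{equation}\label{eqn:current}
J=\tau e^{-\beta W}\partial^*e^{\beta E}\rho_\tau\,,\qquad Q_{\tau,\beta}=\int_0^1J\,dt\,.
\end{equation}
Since $\partial J=-\dot\rho_\tau$, the chain $Q_{\tau,\beta}$ is a $d$-cycle, that is, an element of $H_d(X;\R)$.

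\subsection{Motivation and related work}
The proof in \cite{CCK} depends on the higher Kirchhoff theorem of \cite{Kirchhoff} and the higher Boltzmann formula of \cite{Boltzmann}. These express two operators as weighted sums over all spanning trees and all spanning co-trees, and each is a principal result of a separate paper. The low temperature limit is found by differentiating and estimating the sums. The physics paper \cite{Extended} takes the same route, and points out that both operators are pseudo-inverses. The later paper \cite{Hyper} treats parameter spaces of higher dimension, over a field, and again draws on \cite{Kirchhoff,Boltzmann}. We know of no earlier proof that avoids the summation formulas.

Only one tree or co-tree matters at a given time, namely the one chosen by the greedy algorithm. We therefore use it as a coordinate system. In these coordinates the pseudo-inverse has the form $M(RM)^{-1}$, where $R$ is constant and each entry of $M$ is a multiple of a single exponential with nonpositive exponent. Everything needed about low temperature can be read off from this (Lemma~\ref{lem:key}). The rest is a one-line energy inequality and integration by parts. No result of the papers above is assumed.

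Several of the ideas have a history. The two operators, and the division of the period into arcs of two types, are from \cite{CKS,CCK}, and greedy trees already occur in \cite{CKS}. The bound in Lemma~\ref{lem:key}(a) is due to Dikin, Stewart and Todd \cite{Dikin,Stewart,Todd}. Rescaling with respect to a greedy basis is a device from numerical linear algebra \cite{Vavasis,MOT}, and limits of least squares solutions under widely separated weights are studied in \cite{VY,KT}. Our contribution is to observe that this rescaling also controls the time derivative, and that this is enough to prove quantization.

\subsection{Statement of results}
Give $C_{d-1}$ and $C_d$ the inner products $\langle e^{\beta E}x,y\rangle$ and $\langle e^{\beta W}x,y\rangle$. The \emph{Boltzmann cycle} $\rho^B$ is the point of $z_0+B$ orthogonal to $B$. Let $\A\colon B\to C_d$ be the section of $\partial$ whose image is orthogonal to $\ker\partial$. Both depend on $t$ and $\beta$, but not on $\tau$.

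\begin{bigthm}[Adiabatic Theorem]\label{bigthm:adiabatic}
Fix $\beta$ and $\gamma$. For all sufficiently large $\tau$, equation \eqref{eqn:dyn} has exactly one $1$-periodic solution $\rho_\tau$ in $z_0+B$. As $\tau\to\infty$ we have $\rho_\tau\to\rho^B$ uniformly, and
\begin{equation}\label{eqn:QB}
Q^B_\beta:=\lim_{\tau\to\infty}Q_{\tau,\beta}=\int_0^1\dot\A\,(\rho^B-z_0)\,dt\,.
\end{equation}
\end{bigthm}

To each spanning tree $T$ and spanning co-tree $L$ of $X$ are attached positive integers $\theta_T$ and $a_L$ (Definition~\ref{defn:trees}). Put
\[
\theta=\operatorname{lcm}_T\theta_T\,,\qquad a=\operatorname{lcm}_L a_L\,,\qquad \delta=\prod_{L,T}a_L\theta_T\,.
\]
Note that $\theta a$ divides $\delta$.

\begin{bigthm}[Quantization]\label{bigthm:quant}
For a good driving protocol, the limit $Q_\infty=\lim_{\beta\to\infty}Q^B_\beta$ exists, and
\[
Q_\infty\in\tfrac1{\theta a}H_d(X;\Z)\subset H_d(X;\Z[\tfrac1\delta])\,.
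\]
Moreover, $Q^B_\beta=Q_\infty+O(e^{-c\beta})$ for some $c>0$.
\end{bigthm}

The existence of the limit and its membership in $H_d(X;\Z[\tfrac1\delta])$ constitute the main theorem of \cite{CCK} (Theorem C there, with the same $\delta$). An explicit formula for $Q_\infty$ is given in \eqref{eqn:limit}.

\subsection{An example}
Let $d\ge2$, and let $m,n,p$ be positive integers with $m$ and $n$ coprime. Denote the top cells of $S^{d-1}\vee S^{d-1}$ by $f_1,f_2$, and put $y=pf_1-f_2$. Form $X$ by attaching $d$-cells $e_1,e_2$ with $\partial e_1=my$ and $\partial e_2=ny$. Take $z_0=f_1$ and
\[
E_{f_2}=-E_{f_1}=\cos2\pi t\,,\qquad W_{e_2}=-W_{e_1}=\sin2\pi t\,.
\]

\begin{bigthm}\label{bigthm:ex}
In this example $\theta a=mnp$, and $Q_\infty$ is $\tfrac1{\theta a}$ times the generator $ne_1-me_2$ of $H_d(X;\Z)$.
\end{bigthm}

Thus the denominator in Theorem~\ref{bigthm:quant} can occur. The case $m=n=p=1$ is the example of \cite[Theorem D]{CCK}.

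\begin{out}
Section~\ref{sec:prelim} introduces orthogonal sections and greedy bases, and Section~\ref{sec:comb} accounts for the denominators. Section~\ref{sec:process}, on which nothing else depends, recalls the random process. Theorem~\ref{bigthm:adiabatic} is proved in Section~\ref{sec:adiabatic}, the matrix lemma in Section~\ref{sec:temp}, and Theorems~\ref{bigthm:quant} and~\ref{bigthm:ex} in Sections~\ref{sec:quant} and~\ref{sec:example}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

Let $I$ be a finite set and $\phi\colon\R^I\to Y$ a linear surjection. The symbols $\langle-,-\rangle$, $|\cdot|$, $\perp$ and $*$ refer to the standard inner product.

\subsection{Orthogonal sections}
For $w\in\R^I$, the orthogonal complement of $\ker\phi$ in the inner product $\langle e^wx,y\rangle$ is $e^{-w}(\ker\phi)^\perp$. Let $S_\phi(w)\colon Y\to\R^I$ be the section of $\phi$ with this image. If $R$ is the matrix of $\phi$ in any basis of $Y$, then $(\ker\phi)^\perp$ is the image of $R^*$, so
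\begin{equation}\label{eqn:section}
S_\phi(w)=e^{-w}R^*(Re^{-w}R^*)^{-1}\,.
\end{equation}
In particular, $S_\phi$ is smooth in $w$. We shall use two surjections, the boundary map $\partial\colon C_d\to B$ and the quotient map $q\colon C_{d-1}\to C_{d-1}/B$. By definition,
\begin{equation}\label{eqn:two}
\A=S_\partial(\beta W)\,,\qquad \rho^B=S_q(\beta E)(qz_0)\,.
\end{equation}

\subsection{Greedy bases}
A subset $G\subset I$ is a \emph{basis for $\phi$} if $\phi$ restricts to an isomorphism $\R^G\to Y$. We write $\sigma_G\colon Y\to\R^G\subset\R^I$ for the inverse.

Given $w$, list $I$ in order of increasing weight, breaking ties arbitrarily. Keep $i$ if $\phi(i)$ is not in the span of the images of its predecessors. The elements kept form a \emph{greedy basis} $G$. By construction,
\begin{equation}\label{eqn:greedy}
\phi(i)=\sum_{g\in G}r_{gi}\,\phi(g)\,,\qquad\text{where } r_{gi}=0 \text{ unless } w_g\le w_i\,.
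\end{equation}
Along a continuous path of one-to-one weights the ordering does not change, and so neither does $G$.

\section{Combinatorial structures}\label{sec:comb}

\begin{defn}[{\cite[\S3]{CCK}}]\label{defn:trees}
A subcomplex $T\supset X^{(d-1)}$ is a \emph{spanning tree} if $H_d(T;\Z)=0$ and $T$ has the same $(d-1)$st Betti number as $X$. The order of the torsion subgroup of $H_{d-1}(T;\Z)$ is denoted $\theta_T$.

A subcomplex $L$ with $X^{(d-2)}\subset L\subset X^{(d-1)}$ is a \emph{spanning co-tree} if $H_{d-1}(L;\Q)\to H_{d-1}(X;\Q)$ is an isomorphism and $L$ has the same $(d-2)$nd Betti number as $X$. The group $H_{d-1}(X,L;\Z)$ is then finite, by the exact sequence of the pair, and its order is denoted $a_L$.
\end{defn}

Write $B_\Z=\partial C_d(X;\Z)$.

\begin{lem}\label{lem:denominators}
\textup{(a)} If $G$ is a basis for $\partial$, then $T=X^{(d-1)}\cup G$ is a spanning tree. With $\varsigma_T:=\sigma_G$, we have $\theta_T\,\varsigma_T(B_\Z)\subset C_d(X;\Z)$.

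\textup{(b)} If $G$ is a basis for $q$, then $L=X^{(d-2)}\cup G$ is a spanning co-tree. With $z_L:=\sigma_G(qz_0)$, we have $a_L(z_L-z_0)\in B_\Z$.
\end{lem}

\begin{proof}
(a) The map $\partial\colon\R^G\to B$ is bijective, so $T$ is a spanning tree. An element $y\in B_\Z$ bounds in $T$ over $\R$, so its class in $H_{d-1}(T;\Z)$ is torsion. Hence $\theta_Ty=\partial x$ with $x\in\Z^G$, and $\theta_T\varsigma_T(y)=x$.

(b) Since $C_{d-1}=\R^G\oplus B$ and $\partial B=0$, we have $Z_{d-1}(X;\R)=Z_{d-1}(L;\R)\oplus B$ and $\partial\R^G=\partial C_{d-1}$. So $L$ is a spanning co-tree. The group
\[
H_{d-1}(X,L;\Z)=C_{d-1}(X;\Z)/(\Z^G+B_\Z)
\]
has order $a_L$, whence $a_Lz_0=x+y$ with $x\in\Z^G$ and $y\in B_\Z$. Then $a_Lz_L=x$, and $a_L(z_L-z_0)=-y$.
\end{proof}

\section{The process}\label{sec:process}

The theorems concern only \eqref{eqn:dyn} and \eqref{eqn:current}, but we indicate how \eqref{eqn:dyn} arises. The process of \cite[\S4]{CCK} can be described as follows. Write each nonzero incidence number $\langle\partial\alpha,f\rangle$, for $\alpha\in X_d$ and $f\in X_{d-1}$, as a finite sum of signs $\varepsilon=\pm1$. Give each summand an independent Poisson clock of rate $\tau e^{\beta(E_f-W_\alpha)}$. When that clock rings, apply to the cycle the linear map
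\[
z\mapsto z-\varepsilon\langle z,f\rangle\,\partial\alpha\,.
\]
The number of rings in a bounded time interval has exponential moments, and each ring multiplies $|z|$ by at most a constant. So the cycle has a finite mean. The composite of the maps applied during $(t,t+s]$ is independent of the past, and its mean is
\[
\id-s\tau\sum_{\alpha,f}e^{\beta(E_f-W_\alpha)}\langle\partial\alpha,f\rangle\langle-,f\rangle\,\partial\alpha+o(s)=\id-s\tau H(t)+o(s)\,,
\]
uniformly in $t$. Thus the mean of the cycle satisfies \eqref{eqn:dyn}.

\section{The adiabatic theorem}\label{sec:adiabatic}

\begin{proof}[Proof of Theorem~\ref{bigthm:adiabatic}]
Put $\|x\|_t^2=\langle e^{\beta E(t)}x,x\rangle$. For $x\in B$, the number
\[
\langle e^{\beta E}Hx,x\rangle=|e^{-\beta W/2}\partial^*e^{\beta E}x|^2
\]
vanishes only if $e^{\beta E}x\in\ker\partial^*=B^\perp$, which forces $\|x\|_t=0$. By compactness it is at least $\lambda\|x\|_t^2$, with $\lambda>0$ independent of $t$ and $x$.

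Since $e^{\beta E}\rho^B\in B^\perp$, we have $H\rho^B=0$. The substitution $\rho=\rho^B+\xi$ therefore turns \eqref{eqn:dyn} into the equation
\begin{equation}\label{eqn:xi}
\dot\xi=-\tau H\xi+h
\end{equation}
in $B$, with $h=-\dot\rho^B$. For any continuous periodic $h$ with values in $B$, a solution of \eqref{eqn:xi} satisfies
\[
\tfrac12\tfrac{d}{dt}\|\xi\|_t^2\le(\kappa-\tau\lambda)\|\xi\|_t^2+\|h\|_t\|\xi\|_t\,,\qquad \kappa=\tfrac\beta2\max_{t,f}|\dot E_f(t)|\,.
\]
Suppose $\tau>\kappa/\lambda$. If $\xi$ is periodic, the left side vanishes where $\|\xi\|_t$ is largest, and so
\begin{equation}\label{eqn:max}
\max_t\|\xi\|_t\le\frac{\max_t\|h\|_t}{\tau\lambda-\kappa}\,.
\end{equation}
The time-one map of \eqref{eqn:xi} is affine. By \eqref{eqn:max} with $h=0$, its linear part fixes no nonzero vector, so the map has exactly one fixed point. Hence $\rho_\tau$ exists and is unique, and \eqref{eqn:max} shows that $\rho_\tau\to\rho^B$ uniformly.

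Finally, $J$ lies in $e^{-\beta W}\operatorname{im}\partial^*$, which is the image of $\A$. Therefore $J=\A\,\partial J=-\A\dot\rho_\tau$. Integrating by parts around the circle,
\[
Q_{\tau,\beta}=\int_0^1\dot\A\,(\rho_\tau-z_0)\,dt\,.
\]
Letting $\tau\to\infty$ gives \eqref{eqn:QB}.
\end{proof}

\section{The low temperature limit}\label{sec:temp}

For functions of $\beta$ and $t$, write $F\approx F'$ if $F-F'=O(e^{-c\beta})$ as $\beta\to\infty$ for some $c>0$, uniformly for $t$ in the interval under discussion.

\begin{lem}\label{lem:key}
Let $\phi\colon\R^I\to Y$ be a linear surjection.

\textup{(a)} The sections $S_\phi(w)$, for $w\in\R^I$, are uniformly bounded.

\textup{(b)} Let $w(t)$ be a $C^1$ path of one-to-one weights on a compact interval, with greedy basis $G$. Then
\[
S_\phi(\beta w(t))\approx\sigma_G\qquad\text{and}\qquad \tfrac{d}{dt}S_\phi(\beta w(t))\approx0\,.
\]
\end{lem}

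\begin{proof}
Let $G$ be a greedy basis for $w$, and use $\phi(G)$ as a basis of $Y$. Then $\phi$ is the matrix $R=(r_{gi})$ of \eqref{eqn:greedy}, whose columns indexed by $G$ form the identity, and $\sigma_G$ is the inclusion $\R^G\subset\R^I$. Let $D$ be the restriction of $e^{-w}$ to $\R^G$, and put $M=e^{-w}R^*D^{-1}$. By \eqref{eqn:section},
\[
S_\phi(w)=M(RM)^{-1}\,,\qquad M_{ig}=r_{gi}\,e^{-(w_i-w_g)}\,.
\]

(a) By \eqref{eqn:greedy}, $|M_{ig}|\le|r_{gi}|$. Also $Re^{-w}R^*=D+P$, where the contribution $P$ of the columns outside $G$ is positive semidefinite. Hence
\[
\det(RM)=\det(\id+D^{-1/2}PD^{-1/2})\ge1\,.
\]
Cramer's rule now bounds $S_\phi(w)$ in terms of $R$ alone, and there are only finitely many possibilities for $G$.

(b) Replace $w$ by $\beta w(t)$, so that $G$ and $R$ are constant. The rows of $M$ indexed by $G$ form the identity. Any other nonzero entry is $r_{gi}e^{-\beta(w_i(t)-w_g(t))}$, where $w_i-w_g$ is positive on the interval and hence bounded away from zero. Thus $M\approx\sigma_G$ and $\dot M\approx0$. Since $R\sigma_G=\id$, the map $M\mapsto M(RM)^{-1}$ is smooth near $\sigma_G$ and fixes $\sigma_G$. The claim follows by the chain rule.
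\end{proof}

\section{Current generation}\label{sec:quant}

\begin{proof}[Proof of Theorem~\ref{bigthm:quant}]
Put $b=\rho^B-z_0$, so that $Q^B_\beta=\int_0^1\dot\A\,b\,dt$. By \eqref{eqn:two} and Lemma~\ref{lem:key}(a), $\A$ and $b$ are bounded independently of $t$ and $\beta$. Say that a closed arc $[u,v]$ has \emph{type $U$} if $E$ is one-to-one throughout, and \emph{type $V$} if $W$ is. We apply Lemma~\ref{lem:key}(b) to each type.

On an arc of type $V$, with greedy spanning tree $T$, we have $\A\approx\varsigma_T$ and $\dot\A\approx0$. Hence
\[
\int_u^v\dot\A\,b\,dt\approx0\,.
\]
On an arc of type $U$, with greedy spanning co-tree $L$, we have $b\approx z_L-z_0$ and $\dot b\approx0$. Hence
\[
\int_u^v\dot\A\,b\,dt=\Big[\A b\Big]_u^v-\int_u^v\A\dot b\,dt\approx\big(\A(v)-\A(u)\big)(z_L-z_0)\,.
\]

If all of $[0,1]$ has one type, these estimates give $Q^B_\beta\approx0$, as $\A(1)=\A(0)$, and we are done. Otherwise, since being one-to-one is an open condition and the protocol is good, we can cut the circle into finitely many closed arcs and label each with a type that it has. Merging neighbors with the same label leaves arcs $U_1,V_1,\dots,U_k,V_k$, in cyclic order and of the types indicated. Let $L_j$ be the co-tree of $U_j$ and $T_j$ the tree of $V_j$, with indices modulo $k$. The arc $U_j$ begins at a point of $V_{j-1}$ and ends at a point of $V_j$. Adding the contributions of all the arcs, we obtain
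\begin{equation}\label{eqn:limit}
Q^B_\beta\approx Q_\infty:=\sum_{j=1}^k\big(\varsigma_{T_j}-\varsigma_{T_{j-1}}\big)(z_{L_j}-z_0)\,.
\end{equation}
Each summand is a cycle, because every $\varsigma_T$ is a section of $\partial$. By Lemma~\ref{lem:denominators}, $a(z_{L_j}-z_0)$ lies in $B_\Z$, and every $\theta\varsigma_{T_j}$ carries $B_\Z$ to integral chains. Therefore $\theta a\,Q_\infty\in Z_d(X;\Z)=H_d(X;\Z)$.
\end{proof}

\begin{rem}
Because of the integrations by parts, we never need $\dot\rho_\tau$ to converge as $\tau\to\infty$. Nor do we need to estimate $\dot\rho^B$ at a time when $E$ has a tie, where it may be of order $\beta$.
\end{rem}

\section{The example}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{bigthm:ex}]
The spanning trees are $T_i=X^{(d-1)}\cup e_i$, and the spanning co-trees are the spheres $L_i$ with top cell $f_i$, for $i=1,2$. Here $B_\Z=\Z y$, and the numbers $\theta_{T_1},\theta_{T_2},a_{L_1},a_{L_2}$ are $m,n,1,p$. So $\theta a=mnp$.

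Cut the circle at the odd multiples of $1/8$. Starting with the arc containing $0$, the four arcs have types $U,V,U,V$ and greedy subcomplexes $L_1,T_1,L_2,T_2$. We have $z_{L_1}=z_0$ and $z_{L_2}-z_0=-y/p$, while $\varsigma_{T_1}(y)=e_1/m$ and $\varsigma_{T_2}(y)=e_2/n$. Formula \eqref{eqn:limit} gives
\[
Q_\infty=(\varsigma_{T_2}-\varsigma_{T_1})\Big(-\frac yp\Big)=\frac{ne_1-me_2}{mnp}\,.\qedhere
\]
\end{proof}

\end{document}
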